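\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF_A}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mint}{M^{\mathrm{int}}}

\title[Generic injectivity of the X-ray transform]
{An elementary proof of generic injectivity\\
for the X-ray transform over a family of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frigyik, Stefanov and Uhlmann that
the X-ray transform over an analytic regular family of curves, with an
analytic weight, is injective. It uses integration by parts, Cauchy's
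inequalities and the maximum principle, and quotes no result of analytic
microlocal analysis. We also prove their stability estimate and its
uniformity under $C^2$ perturbations.
\end{abstract}

\maketitle

\section{Introduction}

Consider an open family $\Gamma$ of parametrized curves crossing a compact
manifold $M$ with boundary, of dimension $n\ge2$. Given a smooth complex
valued weight $w$ without zeros on $TM\setminus0$, set
\[
I_{\Gamma,w}f(\gamma)=\int w(\gamma(t),\dot\gamma(t))\,f(\gamma(t))\,\dd t,
\qquad \gamma\in\Gamma .
\]
Assume that every covector is conormal to a curve of $\Gamma$ free of
conjugate points. Frigyik, Stefanov and Uhlmann \cite{FSU} proved that
$I_{\Gamma,w}$ is then injective if $\Gamma$ and $w$ are analytic, and that
injectivity implies a stability estimate which survives $C^2$ perturbations.
Our purpose is to prove both statements by simpler means.

For simple families of unit speed curves in the plane and $w=1$, injectivity
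goes back to Mukhometov \cite{Mu}. Boman \cite{B} showed that it can fail for
a smooth positive weight, even over straight lines. For analytic weights,
Boman and Quinto \cite{BQ} obtained support theorems from analytic microlocal
analysis. The proof in \cite{FSU}, which builds on \cite{SU}, belongs to that
theory. Using special sequences of cutoffs and the complex stationary phase
method, it turns $I_{\Gamma,w}f=0$ into the decay of a generalized FBI
transform of $f$, and then applies Sj\"ostrand's characterization of the
analytic wave front set \cite{Sj}. Homan and Zhou \cite{HZ} adapted this to
hypersurfaces. Mazzucchelli, Salo and Tzou \cite{MST} treated analytic double
fibration transforms satisfying the Bolker condition; they dispense with the
special cutoffs but still pass through generalized FBI transforms. See
\cite{Bu} for an extension and \cite{JR} for a survey. The latest
simplification known to us is that of Hitrik and Sj\"ostrand \cite{HS}, who
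derive the regularity theorem of \cite{MST} from the geometry of
overdetermined FBI transforms. (We have had access only to part of the
introduction of \cite{HS}.) These later works cover more general transforms
than we do.

Our proof of injectivity needs no stationary phase, no analytic symbols and
no theory of FBI transforms or wave front sets. Regard $f(\gamma(t))$ as a
function of the curve $\gamma$ and of $t$. The absence of conjugate points
yields a vector field that annihilates this function, and one of whose
coefficients is exactly $t$. The equation $I_{\Gamma,w}f=0$ lets us replace
any amplitude by one that is divisible by $t$. We can then integrate by
parts, which halves the amplitude, and repeat. The result is an exponential
bound, and the maximum principle finishes the proof.

The ingredients have a history. For lines $x=y+pt$ in the plane the vector
field is $t\partial_y-\partial_p$, which underlies the moment argument of
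Strichartz \cite{St}; see \cite{AB} for its extension to a special class of
weights. Subtracting, dividing and integrating by parts is a classical device
in asymptotic analysis \cite{Bl}. Repeating an operation a number of times
proportional to the large parameter is standard in the analytic category
\cite{Sj,FSU}. Our last step is the known subharmonicity proof of the
microlocal Holmgren theorem of H\"ormander and Sato--Kawai--Kashiwara
\cite[Section~8]{Sj}, a theorem applied to Radon transforms in \cite{BQ}. What
we believe to be new is the combination of Lemmas~\ref{lem_V}
and~\ref{lem_decay}. As for stability, Section~\ref{sec_par} is the argument
of \cite{FSU}, see also \cite{Gu}, in more convenient coordinates. In
Section~\ref{sec_C2} we apply the method of rotations \cite{CZ} along the
curves themselves, so that the only singular integral needed is the Hilbert
transform on the line.

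\section{Statement of the results}

The setting is that of \cite{FSU}. The manifold $M$ lies in the interior
$\Mint_1$ of a compact manifold $M_1$ with a real analytic atlas; $\partial M$
need only be smooth. The curves of $\Gamma$ are immersed in $\Mint_1$, have
their endpoints outside $M$, and may intersect themselves. Their parameter is
fixed up to a shift. A point $x$ and a direction $\xi$ determine at most one
of them, $\gamma_{x,\xi}$, which in local coordinates solves
\begin{equation}\label{ode}
\ddot\gamma=G(\gamma,\dot\gamma),\qquad \gamma(0)=x,\qquad
\dot\gamma(0)=\mu(x,\xi)\xi,\quad \mu>0 .
\end{equation}
The family is open: together with $\gamma_{x,\xi}$ it contains the curves with
nearby $(x,\xi)$, taken on the same interval. The functions $G$ and $\mu$ are
smooth, and $\Gamma$ is called \emph{analytic} when they are analytic. The map
$\exp_x(t,\xi)=\gamma_{x,\xi}(t)$ is then analytic as well. For $t\ne0$, the
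points $x$ and $\gamma_{x,\xi}(t)$ are \emph{conjugate} if the differential of
$\exp_x$ at $(t,\xi)$ is not surjective.

\begin{definition}
A curve of $\Gamma$ is \textbf{simple} if it has no conjugate points. The
family is \textbf{regular} if each $(x,\zeta)\in T^*M\setminus0$ is conormal
to some simple curve of $\Gamma$ passing through $x$.
\end{definition}

The transform extends by continuity to distributions supported in $M$.
Analyticity of $w$ over $M$ means analyticity near $TM\setminus0$.

\begin{theorem}[{\cite[Theorem~1]{FSU}}]\label{thm_an}
Suppose that $\Gamma$ is regular and analytic, and that $w$ is analytic and
has no zeros over $M$. If $f\in\mathcal D'(\Mint_1)$, $\supp f\subset M$ and
$I_{\Gamma,w}f=0$, then $f=0$.
\end{theorem}

For the stability estimate, take finitely many hypersurfaces in $\Mint_1$. Let
$\mathcal H$ be an open set of pairs $z$ consisting of a point on one of them
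and a direction transversal to it, so that $\dim\mathcal H=2n-2$. Assume that
each $z\in\mathcal H$ determines a simple curve $\gamma_z(t)$,
$l^-(z)\le t\le l^+(z)$, of $\Gamma$, with $l^\pm$ continuous. Fix smooth
positive measures $\dd x$ on $M_1$ and $\dd z$ on $\mathcal H$. For $\sigma>0$,
and for $\alpha$ supported in a fixed compact set
$\mathcal K\subset\mathcal H$, put
\[
I_{\Gamma,w,\alpha}f(z)=\alpha(z)I_{\Gamma,w}f(\gamma_z),\qquad
N_{\Gamma,w,\alpha}=I_{\Gamma,w,\alpha}^*I_{\Gamma,w,\alpha},
\]
where the adjoint refers to $\dd x$ and $\sigma\,\dd z$.

\begin{theorem}[{\cite[Theorem~2]{FSU}}]\label{thm_st}
Let $(G,\mu,\sigma,w,\alpha)$ be smooth, with $\alpha\ne0$ on an open set
$\mathcal H'\Subset\mathcal H$ whose curves form a regular family. Suppose
that $I_{\Gamma,w,\alpha}$ is injective on $L^2(M)$.

(a) There is $C>0$ such that, for all $f\in L^2(M)$,
\begin{equation}\label{est}
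C^{-1}\|f\|_{L^2(M)}\le\|N_{\Gamma,w,\alpha}f\|_{H^1(M_1)}\le C\|f\|_{L^2(M)} .
\end{equation}

(b) The same estimate holds, with a common constant, for all systems in some
$C^2$ neighborhood of $(G,\mu,\sigma,w,\alpha)$.
\end{theorem}

Together, the theorems give injectivity and stability in a $C^2$ neighborhood
of every analytic regular system.

\medskip\noindent\textbf{Remark.}
We make two conventions of \cite{FSU} explicit. The condition on $\alpha$ is
written there as $\mathcal H'\subset\supp\alpha\subset\mathcal H$, and is used
in the form given above. Also, the adjoint must not see the ends of the
curves, since otherwise $N_{\Gamma,w,\alpha}f$ could jump across a
hypersurface on which they stop. We therefore regard the weight as multiplied
by a fixed cutoff $\psi(z,t)\in C_0^\infty(\{l^-<t<l^+\})$, equal to $1$ near
$\{z\in\mathcal K,\ \gamma_z(t)\in M\}$. For $f\in L^2(M)$ this changes neither
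$I_{\Gamma,w,\alpha}f$ nor the values of $N_{\Gamma,w,\alpha}f$ near $M$. We
prove the lower bounds with $M_1$ replaced by an arbitrary neighborhood of
$M$, so they do not depend on this convention.

\section{Injectivity for analytic systems}

In this section $\Gamma$ and $w$ are analytic, and $f$ is a distribution
supported in $M$. Theorem~\ref{thm_an} will follow from a local statement.

\begin{proposition}\label{pr_loc}
Suppose that $f$ vanishes on an open ball in an analytic chart, and that a
simple curve $\gamma_0\in\Gamma$ is tangent to the boundary of the ball at
$x_0\in M$. If $I_{\Gamma,w}f=0$ near $\gamma_0$, then $f=0$ near $x_0$.
\end{proposition}

Let $\gamma_0$ be defined on $[l^-,l^+]$. After a shift of the parameter and
an affine change of coordinates, we have $x_0=\gamma_0(0)=0$,
$\dot\gamma_0(0)=e_n$, and
\begin{equation}\label{side}
x^1\le C|x|^2\qquad\text{for $x\in\supp f$ near $0$.}
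\end{equation}
We label the curves near $\gamma_0$ by their position $y$ and slope $p$ on
$x^n=0$:
\[
\gamma(z,t)=\gamma_{(y,0),(p,1)}(t),\qquad
z=(y,p)\in\R^{n-1}\times\R^{n-1},\quad |z|\ll1,\quad l^-\le t\le l^+ .
\]
This map is analytic, and for small $t$,
\begin{equation}\label{taylor}
\gamma(z,t)=(y,0)+t\mu(z)(p,1)+O(t^2),\qquad \mu(0)=1 .
\end{equation}
The absence of conjugate points is used only in the next lemma.

\begin{lemma}\label{lem_V}
For $|z|\ll1$ and $l^-\le t\le l^+$, the map $\gamma$ is a submersion, and
there is an analytic vector field $V$ in the variables $(z,t)$ such that
\[
\dd\gamma(V)=0,\qquad Vy^1=t .
\]
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\partial_{p^j}\gamma$ vanishes at $t=0$. Hence
\[
Y_j=t^{-1}\partial_{p^j}\gamma\quad(j<n),\qquad Y_n=\partial_t\gamma
\]
are analytic vector fields along $\gamma$. At $z=0$ they form a basis for
every $t$. For $t\ne0$ this says that $\gamma_0(t)$ is not conjugate to $x_0$,
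and for $t=0$ we have $Y_n=e_n$ and $Y_j\in e_j+\R e_n$. By compactness they
form a basis for $|z|\ll1$. Thus $\gamma$ is a submersion where $t\ne0$, and by
\eqref{taylor} also where $t=0$. Write $\partial_{y^1}\gamma=\sum_{j=1}^nc^jY_j$
with analytic $c^j(z,t)$, and take
\[
V=t\,\partial_{y^1}-\sum_{j<n}c^j\partial_{p^j}-tc^n\partial_t .\qedhere
\]
\end{proof}

The distribution $u=f\circ\gamma$ is therefore well defined. Writing $w(z,t)$
for $w(\gamma,\partial_t\gamma)$, we have for $|z|\ll1$
\begin{equation}\label{system}
Vu=0,\qquad \int w(z,t)u(z,t)\,\dd t=0 .
\end{equation}
The set $E=\{t;\ \gamma_0(t)\in M\}$ is a compact subset of $(l^-,l^+)$
containing $0$. Put
\[
\Omega_\rho=\{(z,t)\in\CC^{2n-2}\times\CC;\ |z|<\rho,\ \dist(t,E)<\rho\},
\qquad \|a\|_\rho=\sup_{\Omega_\rho}|a| .
\]
Fix $r>0$ so small that \eqref{system} holds for $|z|<2r$, and that
$W=w(z,t)/w(z,0)$, the coefficients of $V$ and $\Div V$ extend to bounded
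holomorphic functions on $\Omega_{2r}$. Take $\chi(z)\in C_0^\infty$ equal to
$1$ near $0$, and set $U=\chi u$. Since $\supp f\subset M$, we can choose
$\supp\chi$ so small that $U$ has compact support in
$\Omega_r\cap\R^{2n-1}$. The brackets below are bilinear, and $z^2=z\cdot z$.

\begin{lemma}\label{lem_decay}
There are $R,c,C>0$ such that, with $\varphi(z)=\ii Ry^1-z^2$,
\[
|\langle U,e^{\lambda\varphi}a\rangle|\le Ce^{-3c\lambda}\|a\|_{2r}
\]
for all $\lambda\ge1$ and all bounded holomorphic functions $a$ on
$\Omega_{2r}$.
\end{lemma}

\begin{proof}
Write $\Lambda(a)=\langle U,e^{\lambda\varphi}a\rangle$. Let $a$ be holomorphic
on $\Omega_\rho$, where $r\le\rho\le2r$. Since $W(z,0)=1$, we can divide:
\[
a(z,t)=a(z,0)W(z,t)+t\,b(z,t),\qquad \|b\|_\rho\le C\|a\|_\rho .
\]
The bound is clear where $|t|\ge r/2$, and extends to $|t|<r/2$ by the maximum
principle. Now $\chi e^{\lambda\varphi}a(z,0)W$ is $w$ times a test function of
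$z$ alone, so the second equation in \eqref{system} gives
$\Lambda(a)=\Lambda(tb)$. Next, $V\varphi=\ii Rt-V(z^2)$, and hence
\[
\langle VU,e^{\lambda\varphi}b\rangle
=-\langle U,\Div(e^{\lambda\varphi}bV)\rangle
=-\ii R\lambda\,\Lambda(tb)+\Lambda\big(\lambda V(z^2)b-\Div(bV)\big).
\]
Therefore
\begin{equation}\label{step}
\Lambda(a)=\Lambda(Pa)-\frac{\langle VU,e^{\lambda\varphi}b\rangle}{\ii R\lambda},
\qquad
Pa:=\frac1{\ii R}\Big(V(z^2)\,b-\frac1\lambda\Div(bV)\Big).
\end{equation}
By Cauchy's inequalities, the first derivatives of $b$ are bounded by
$\lambda\|b\|_\rho$ on $\Omega_{\rho-1/\lambda}$. Thus
$\|Pa\|_{\rho-1/\lambda}\le(C_0/R)\|a\|_\rho$, with $C_0$ independent of $R$,
$\lambda$ and $\rho$. Fix $R=2C_0$. Starting from $\rho=2r$, we get
\begin{equation}\label{halve}
\|P^ka\|_r\le2^{-k}\|a\|_{2r},\qquad 0\le k\le r\lambda .
\end{equation}

At real points, $\Re\varphi=-|z|^2$. The distributions $U$ and $VU=(V\chi)u$
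have compact support in $\Omega_r$, hence finite order, and $z\ne0$ on the
support of the second. Using Cauchy's inequalities again, we find $m$ and
$c_0>0$ such that
\[
|\Lambda(a)|\le C\lambda^m\|a\|_r,\qquad
|\langle VU,e^{\lambda\varphi}b\rangle|\le Ce^{-c_0\lambda}\|a\|_r
\]
for every $a$ holomorphic on $\Omega_r$. Apply \eqref{step} to
$a,Pa,\dots,P^{k-1}a$, where $k=\lfloor r\lambda\rfloor$, and sum. By
\eqref{halve},
\[
|\Lambda(a)|\le C\big(\lambda^m2^{-r\lambda}+e^{-c_0\lambda}\big)\|a\|_{2r}.
\qedhere
\]
\end{proof}

It remains to remove the oscillating factor $e^{\ii\lambda Ry^1}$. This is
where \eqref{side} enters.

\begin{proof}[Proof of Proposition~\ref{pr_loc}]
Write $q=(z,t)$ and $Q(q)=z^2+\kappa t^2$, with $\kappa>0$ to be chosen. For
$\lambda\ge1$ and real $q'=(z',t')$, set
\[
h(s)=\big\langle U,e^{\lambda(sy^1-Q(q-q'))}\big\rangle,\qquad
v(s)=\lambda^{-1}\log|h(s)|,\qquad s\in\CC .
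\]
Then $h$ is entire, so $v$ is subharmonic or identically $-\infty$. We have
$h(s)=\langle U,e^{\lambda\varphi}a\rangle$ with
\[
a=\exp\big[\lambda\big((s-\ii R)y^1+2z\cdot z'-(z')^2-\kappa(t-t')^2\big)\big].
\]
Fix $\kappa$ so small that $\|a\|_{2r}\le e^{c\lambda}$ whenever
$|s-\ii R|\le\kappa$ and $|q'|\le\kappa$. For such $q'$ and large $\lambda$,
Lemma~\ref{lem_decay} gives
\begin{equation}\label{top}
v(s)\le-c\qquad\text{if }|s-\ii R|\le\kappa .
\end{equation}

There is $0<\delta\le\min(\kappa,R)$ such that $\delta y^1\le Q(q)$ on
$\supp U$. Near $q=0$ this follows from \eqref{side}, because
$\gamma^1=y^1+O(|q|^2)$ by \eqref{taylor}. Away from $q=0$ it follows from
compactness. Thus $y^1\Re s-Q(q)\le0$ on $\supp U$ if $0\le\Re s\le\delta$,
while $y^1\Re s-Q(q)\le(\Re s)^2$ for all $s$ and all real $q$. The action of
$U$ on a function is controlled by finitely many derivatives of that function
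on any neighborhood of $\supp U$. So, given $\eps>0$, for all sufficiently
small $q'$, all sufficiently large $\lambda$ and $|s|\le2R$,
\begin{equation}\label{sides}
v(s)\le\eps+(\Re s)^2,\qquad\text{and}\qquad
v(s)\le\eps\quad\text{if }0\le\Re s\le\delta .
\end{equation}

On the rectangle $0\le\Re s\le\delta$, $|\Im s|\le R$, we now have
\[
v(s)\le\eps-c\,\sin\Big(\frac{\pi\Re s}{\delta}\Big)
\frac{\sinh(\pi(\Im s+R)/\delta)}{\sinh(2\pi R/\delta)},
\]
since the right-hand side is harmonic and the inequality holds on the boundary
by \eqref{top} and \eqref{sides}. In particular, $v(s)\le\eps-c_1\Re s$ for
$|s|\le\delta/2$, $\Re s\ge0$, where $c_1>0$ depends only on $c$, $\delta$, $R$.
Average $v$ over a circle $|s|=\tau\le\delta/2$, using this bound on its right
half and \eqref{sides} on its left half:
\[
v(0)\le\eps+\tau^2-c_1\tau/\pi .
\]
Choose first $\tau$ and then $\eps$ so small that the right-hand side is at
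most $-\eps$. Then
\[
|(U*e^{-\lambda Q})(q')|=|h(0)|\le e^{-\eps\lambda}
\]
for all $q'$ in a fixed neighborhood of $0$ and all large $\lambda$. As
$\lambda\to\infty$, the functions $\lambda^{n-1/2}\,U*e^{-\lambda Q}$ converge
in $\mathcal D'(\R^{2n-1})$ to a positive multiple of $U$. Hence
$f\circ\gamma=0$ near $q=0$. Since $\gamma$ is a submersion, $f=0$ near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_an}]
Suppose that $f\ne0$. A curve of $\Gamma$ through a point of $\supp f$ ends
outside $M$, so $\supp f$ has a boundary point. In a chart around it, choose a
nearby point outside $\supp f$, and take the largest open ball with this
center on which $f=0$. Its boundary contains a point $x_0\in\supp f$. By
regularity, some simple curve is tangent to that boundary at $x_0$.
Proposition~\ref{pr_loc} gives $x_0\notin\supp f$, a contradiction.
\end{proof}

\noindent\textbf{Remark.}
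A reader who grants the basic properties of the analytic wave front set
\cite[Section~6]{Sj} can stop at Lemma~\ref{lem_decay}, which does not use
\eqref{side}. A wide Gaussian in $t$ and small changes of center and frequency
can be absorbed in $a$, as above. The lemma then gives
$(0,-\dd y^1)\notin\WF(f\circ\gamma)$ by the definition with Gaussians, that
is, $(x_0,-\dd x^1)\notin\WF(f)$. Any nonzero covector conormal to $\gamma_0$
has this form in suitable coordinates, so this recovers
\cite[Proposition~1]{FSU}. Under the hypotheses of Theorem~\ref{thm_an}, $f$ is
thus analytic with support in $M$, and hence zero.

\section{The normal operator for smooth systems}\label{sec_par}

We now work under the hypotheses of Theorem~\ref{thm_st}, and write
$N=N_{\Gamma,w,\alpha}$. With
$b(z,t)=\sigma^{1/2}\alpha\psi\,w(\gamma_z(t),\dot\gamma_z(t))$,
\begin{equation}\label{form}
(Nf,g)=\iiint b(z,t)\overline{b(z,s)}\,f(\gamma_z(t))\,
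\overline{g(\gamma_z(s))}\,\dd t\,\dd s\,\dd z .
\end{equation}
The map sending $(z,s)$ to the point $\gamma_z(s)$ and the direction of
$\dot\gamma_z(s)$ is a local diffeomorphism. Indeed, following the curve back
to the initial hypersurface gives a local inverse, which is smooth by
transversality. This leads to two kinds of local coordinates $\Pi$ in
\eqref{form}.

Near a point with $s\ne t$, let $\Pi(z,s,t)=(\gamma_z(s),\gamma_z(t))$. This is
a local diffeomorphism because $\gamma_z$ is simple.

Near a point with $s=t$, choose a chart in which $\dot\gamma_z^n>0$, and define
$\Pi(z,s,t)=(x,r,p)$ by $\gamma_z(s)=x$ and $\gamma_z(t)=x+r(p,1)$. Explicitly,
\begin{equation}\label{rp}
r=(t-s)m^n,\qquad p=\frac{m'}{m^n},\qquad
(m',m^n)=\int_0^1\dot\gamma_z(s+\tau(t-s))\,\dd\tau .
\end{equation}
On $s=t$ we have $r=0$ and $\partial_tr>0$, and $(x,p)$ is the point and the
direction of the curve. So $\Pi$ is again a local diffeomorphism.

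Cover the support of $\psi(z,s)\psi(z,t)$ by finitely many small coordinate
boxes $\mathcal U$, with $\Pi$ a diffeomorphism near $\overline{\mathcal U}$.
Boxes of the first kind do not meet $s=t$. Those of the second kind are taken
of the form $Z\times L\times L$, with $L$ an interval. A subordinate partition
of unity, with elements $0\le\chi\in C_0^\infty(\mathcal U)$, splits $N$ into a
finite sum. For each term put
\begin{equation}\label{amp}
B=\chi\,b(z,t)\overline{b(z,s)},\qquad A=(B/J)\circ\Pi^{-1},
\end{equation}
where $J>0$ is the Jacobian of $\Pi$ with respect to our measures. A term of
the first kind has the Schwartz kernel $A\in C_0^\infty$. A term of the second
kind is
\begin{equation}\label{TA}
T_Af(x)=\iint A(x,r,p)\,f(x+r(p,1))\,\dd r\,\dd p .
\end{equation}

\begin{proposition}\label{pr_pdo}
$N$ is a pseudodifferential operator of order $-1$, elliptic over $M$.
\end{proposition}

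\begin{proof}
Let $\check A(x,\tau,p)=\int e^{\ii r\tau}A(x,r,p)\,\dd r$. This is a Schwartz
function, compactly supported in $(x,p)$. The symbol of $T_A$ is
\[
a(x,\xi)=\int\check A(x,p\cdot\xi'+\xi_n,p)\,\dd p .
\]
In a narrow cone around the $\xi_n$ axis it decreases rapidly with all its
derivatives. Elsewhere $|\xi_j|\ge|\xi|/C$ for some $j<n$, say $j=1$. Write
$p=(p^1,p'')$, and take $\tau=p\cdot\xi'+\xi_n$ as a variable in place of
$p^1$:
\[
a(x,\xi)=\frac1{|\xi_1|}\iint
\check A\Big(x,\tau,\frac{\tau-\xi_n-p''\cdot\xi''}{\xi_1},p''\Big)
\,\dd\tau\,\dd p'' .
\]
Differentiation under the integral shows that $a\in S^{-1}$. By Taylor's
formula, deleting $\tau/\xi_1$ from the third argument changes $a$ by an
element of $S^{-2}$. The principal symbol is therefore
\[
2\pi\int A(x,0,p)\,\delta(p\cdot\xi'+\xi_n)\,\dd p .
\]
It is nonnegative, since $B=\chi|b|^2$ on $s=t$. Given
$(x,\xi)\in T^*M\setminus0$, regularity provides $(z,s)$ with $\gamma_z(s)=x$,
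$\xi\cdot\dot\gamma_z(s)=0$ and $b(z,s)\ne0$. Any term with $\chi(z,s,s)>0$
then has a positive principal symbol at $(x,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_st}(a)]
We use two standard facts \cite[Section~18.1]{H}. A pseudodifferential
operator $N$ of order $-1$ with compactly supported kernel is bounded from
$L^2$ to $H^1$. If it is elliptic over $M$, then for any open $O\supset M$ a
parametrix gives
\begin{equation}\label{apriori}
\|f\|_{L^2}\le C\|Nf\|_{H^1(O)}+C\|f\|_{H^{-1}},\qquad f\in L^2(M).
\end{equation}
The first fact is the upper bound in \eqref{est}. We claim that
\begin{equation}\label{lower}
\|f\|_{L^2}\le C\|Nf\|_{H^1(O)},\qquad f\in L^2(M).
\end{equation}
Otherwise there are unit vectors $f_j\in L^2(M)$ with $Nf_j\to0$ in $H^1(O)$.
A subsequence converges in $H^{-1}$ by compactness, and then in $L^2$ by
\eqref{apriori}. Its limit $f$ is a unit vector with
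$\|I_{\Gamma,w,\alpha}f\|^2=(Nf,f)=0$, contrary to injectivity.
\end{proof}

\section{Perturbations of low smoothness}\label{sec_C2}

A tilde marks the objects associated with a perturbed system. All limits below
are taken as that system tends in $C^2$ to the smooth one.

\begin{proposition}\label{pr_cont}
$\|\tilde N-N\|_{L^2(M_1)\to H^1(M_1)}\to0$.
\end{proposition}

\begin{proof}
Keep the boxes, the charts and the partition of unity of
Section~\ref{sec_par}, and consider one term. By the dependence of the
solutions of \eqref{ode} on the data, $\tilde\gamma_z(t)$ and its first $t$
derivative converge in $C^2$ as functions of $(z,t)$. By the equation itself,
so does the second $t$ derivative. Hence, see \eqref{rp},
\[
\tilde\Pi\to\Pi,\qquad \partial_t\tilde\Pi\to\partial_t\Pi,\qquad
\tilde B\to B\qquad\text{in }C^2(\overline{\mathcal U}).
\]
For small perturbations, $\tilde\Pi$ is thus a diffeomorphism of $\mathcal U$
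onto a neighborhood of $\Pi(\supp\chi)$, and the inverse of its differential
is uniformly bounded. So \eqref{amp} defines $\tilde A$, and
$S=\tilde A-A\in C_0^1(\tilde\Pi(\mathcal U))$. Since $A$ is smooth, the
function
\[
S\circ\tilde\Pi=\tilde B/\tilde J-A\circ\tilde\Pi
\]
and its $t$ derivative both tend to $0$ in $C^1$. By the chain rule,
\begin{equation}\label{small}
(\partial^\beta S)\circ\tilde\Pi\to0\quad\text{and}\quad
\partial_t\big[(\partial^\beta S)\circ\tilde\Pi\big]\to0
\quad\text{uniformly, for }|\beta|\le1 .
\end{equation}
For a term of the first kind, the kernel $S$ tends to $0$ in $C^1$, which is
enough.

For a term of the second kind we must estimate the operator $T_S$ given by
\eqref{TA}. By density we may take $f$ smooth. The function $F=f(x+r(p,1))$
satisfies
\[
\partial_{x^j}F=r^{-1}\partial_{p^j}F\quad(j<n),\qquad
\partial_{x^n}F=\partial_rF-r^{-1}p\cdot\partial_pF .
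\]
After an integration by parts, $T_Sf$ and its first derivatives all take the
form
\begin{equation}\label{pv}
\lim_{\eps\to0}\iint_{|r|>\eps}k(x,r,p)\,f(x+r(p,1))\,\frac{\dd r}r\,\dd p,
\end{equation}
where $k$ is one of the functions
\[
rS,\qquad r\partial_{x^j}S-\partial_{p^j}S\quad(j<n),\qquad
r(\partial_{x^n}-\partial_r)S+\Div_p(pS).
\]
Pair \eqref{pv} with a smooth $g$, and return to the variables $(z,s,t)$ by
means of $\tilde\Pi$. The result is
\begin{equation}\label{hilbert}
\int_Z\int_L\bigg(\mathrm{p.v.}\!\int_L\frac{K(z,s,t)}{t-s}\,
f(\tilde\gamma_z(t))\,\dd t\bigg)\overline{g(\tilde\gamma_z(s))}\,\dd s\,\dd z,
\qquad K=\frac{(k\circ\tilde\Pi)\,\tilde J}{\tilde m^n}.
\end{equation}
Indeed, $K$ is $C^1$ in $t$, and the excluded set $|r|\le\eps$ is an interval
of length comparable to $\eps$, symmetric about $t=s$ up to $O(\eps^2)$. So the
truncated inner integrals converge boundedly to the usual principal value.

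By \eqref{small}, $\eta:=\sup(|K|+|\partial_tK|)\to0$. Moreover,
\[
\Big|\frac{K(z,s,t)}{t-s}-\frac{K(z,s,s)}{t-s}\Big|\le\eta .
\]
Since the Hilbert transform is bounded on $L^2(\R)$, the modulus of
\eqref{hilbert} is at most
\[
C\eta\,\|f\circ\tilde\gamma\|_{L^2(Z\times L)}
\|g\circ\tilde\gamma\|_{L^2(Z\times L)}
\le C\eta\,\|f\|_{L^2}\|g\|_{L^2}.
\]
In the last step we changed variables by $(z,s)\mapsto(x,p)$, the restriction
of $\tilde\Pi$ to $s=t$. Thus $\|T_S\|_{L^2\to H^1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_st}(b)]
By \eqref{lower}, for $f\in L^2(M)$,
\[
\|f\|_{L^2}\le C\|\tilde Nf\|_{H^1(O)}
+C\|\tilde N-N\|_{L^2\to H^1}\|f\|_{L^2}.
\]
By Proposition~\ref{pr_cont}, the last term is at most $\frac12\|f\|_{L^2}$
throughout some $C^2$ neighborhood of the given system. This gives the uniform
lower bound. The uniform upper bound follows from part (a) and the same
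proposition.
\end{proof}

\end{document}
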